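# Exact hysteresis thresholds for Stuart-Landau oscillators with strong reactive coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Garnier observed numerically that globally coupled Stuart-Landau oscillators synchronize discontinuously when the coupling is mostly reactive. They left the stability of the synchronized macrostate open. We settle it when the reactive part $\beta$ of the coupling $\kappa+i\beta$ is large. For growth rate $\mu$ and Lorentzian frequencies of half-width $\sigma$, the squared order parameter of this macrostate tends to $\mu-2\sigma/3$. We prove that the macrostate persists for all time if $\kappa>4\sigma/3-\mu$, and that an arbitrarily small perturbation destroys it below this value, in the limit $\beta\to\infty$. Incoherence remains linearly stable up to $\kappa=(\mu+\sigma)/2$. Around that point no solution can sustain an intermediate order parameter, so the transition is a jump. The factor $2/3$ comes from a sum rule for the oscillators that resonate with the mean field. It also makes synchrony coexist with amplitude death for $\mu<\sigma<3\mu/2$. All results allow a nonlinear frequency shift $|c_2|<\sqrt3$.

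---

*A strong reactive coupling separates a population of oscillators into a slow mean field and a rapidly rotating cloud. The two compete like the modes of a laser, and this competition produces hysteresis. A few oscillators in the tail of the frequency distribution resonate with the mean field and drain its energy. We compute this loss exactly and deduce both ends of the hysteresis loop.*

## Introduction

For phase oscillators [1], partially synchronized states have a rigorous stability theory [2]. Much less is known when amplitudes can vary. Matthews, Mirollo and Strogatz [3] explored heterogeneous Stuart-Landau oscillators with diffusive coupling. Cross et al. [4] treated reactive coupling through the linear stability of incoherence, the existence of fully locked states, and simulations. Lee, Ott and Antonsen [5] analyzed large real coupling. More recent work concerns higher-order phase reduction at weak coupling [6], finite diffusive networks [7], exact reductions for specially structured couplings [8], and the loss of frequency locking [9].

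Our starting point is the study of Wang and Garnier [10]. Their simulations show a hysteretic transition once the argument $\alpha$ of the coupling exceeds about $0.75$. They attribute it to a synchronized macrostate that coexists with linearly stable incoherence. Their estimates of its range assume full locking or rest on a heuristic count of oscillators, and they do not analyze its stability. To our knowledge, neither that stability nor the lower end of the loop has since been established for unbounded frequency distributions.

We obtain both for strong reactive coupling, directly from the nonlinear dynamics. We do not assume that individual oscillators lock or that the mean field rotates uniformly. After stating the results, we recall the linear stability of incoherence. We then compute the loss caused by resonant oscillators, derive two macroscopic equations, and extend their consequences to infinite time.

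The ensemble is that of Ref. [10],

$$\dot z=(\mu+i\omega)z-(1+ic_2)|z|^2z+ke^{i\alpha}(Z-z),\qquad Z=\langle z\rangle, \tag{1}$$

with $\mu>0$ and order parameter $R=|Z|$. Brackets denote the population average. The population may be finite or a continuum. In the continuum, each oscillator carries, besides $\omega$, an independent uniformly distributed angle $\theta$ as a label.

## Model and main results

Write $K=ke^{i\alpha}=\kappa+i\beta$, $a=\mu-\kappa$, $\delta=\omega-\beta$ and $\mathcal N(z)=(1+ic_2)|z|^2z$. Then

$$\dot z=(a+i\delta)z-\mathcal N(z)+KZ. \tag{2}$$

Throughout, $|c_2|<\sqrt3$, $\kappa$ ranges over a fixed compact interval $J$, and $\beta$ is large. For $\kappa>0$ this is the regime $\alpha\to\pi/2$.

We assume that, outside a bounded interval, the frequencies have a density $g$ with

$$g(\omega)\le C\omega^{-2},\qquad \lim_{\omega\to+\infty}\pi\omega^2g(\omega)=\sigma\ge0. \tag{3}$$

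A Lorentzian of half-width $\sigma$ satisfies (3). Gaussian distributions and finite populations satisfy it with $\sigma=0$. Initial conditions are restricted only by

$$\langle|z(0)|^2\rangle\le M^2,\qquad \sup|z(0)|\le M\beta^{1/3}, \tag{4}$$

where $M$ is arbitrary but fixed. This includes all uniformly bounded data.

We follow the coherent and incoherent intensities

$$X=R^2,\qquad Q=\langle|z-Z|^2\rangle,$$

and compare them with solutions of

$$\dot x=2x(\lambda-x-2q),\qquad \dot q=2q(a-q-2x),\qquad \lambda=\mu-\tfrac23\sigma . \tag{5}$$

In the continuum, we call a microstate of the form $Z_0+Y_0e^{i\theta}$ a *ring*.

**Theorem 1.** *Given $M,T,\varepsilon>0$, there are $\beta_0,\eta>0$ such that the following holds for $\beta\ge\beta_0$ and $\kappa\in J$. Take any solution obeying (4) with $R(0)\ge\varepsilon$. Let $(x,q)$ and $(x_+,0)$ solve (5) from $(X(0),Q(0))$ and $(X(0),0)$ respectively.*

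*(a) On $[0,T]$,*

$$x-\varepsilon\le X\le x_++\varepsilon,\qquad Q\le q+\varepsilon. \tag{6}$$

*(b) If $z(0)$ is within root-mean-square distance $\eta$ of a ring, then $|X-x|+|Q-q|\le\varepsilon$ on $[0,T]$.*

Thus (5) is exact in the limit for rings, and every other microstate synchronizes at least as well as (5) predicts. Three values of the diffusive coupling matter:

$$\kappa_{\rm sync}=\tfrac43\sigma-\mu,\qquad \kappa_{\rm gap}=\tfrac12\mu+\tfrac13\sigma,\qquad \kappa_{\rm inc}=\tfrac12(\mu+\sigma). \tag{7}$$

For $0<\sigma<\mu$ they are in increasing order.

**Theorem 2.** *Let $\sigma<3\mu/2$ and fix $M,\varepsilon>0$. In each case below there are $T$ and $\beta_0$ such that the statement holds for all $\beta\ge\beta_0$, all $\kappa\in J$ and all solutions obeying (4).*

*(a) Persistence. Let $J\subset(\kappa_{\rm sync},\infty)$, so that $(\lambda,0)$ is an attractor of (5). Fix a compact set $\mathcal K$ that lies in its basin for every $\kappa\in J$. If $(X(0),Q(0))\in\mathcal K$, then*

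$$|R^2-\lambda|\le\varepsilon\quad\text{and}\quad Q\le\varepsilon \tag{8}$$

*for all $t\ge T$. If $(X(0),Q(0))$ is close enough to $(\lambda,0)$, then (8) holds for all $t\ge0$.*

*(b) Gap. Let $J\subset(\kappa_{\rm gap},\infty)$. Either $R(t)<\varepsilon$ for all $t$, or (8) holds for all $t\ge t_0+T$, where $t_0$ is the first time at which $R\ge\varepsilon$.*

*(c) Sharpness. Let $J\subset(-\infty,\kappa_{\rm sync})$, and fix any $Z_0\neq0$ and $Y_0\neq0$, however small. Solutions starting on, or close enough to, the ring $Z_0+Y_0e^{i\theta}$ have $R(T)\le\varepsilon$.*

The bound $Q\le\varepsilon$ says that, at every instant, all but a fraction $\sqrt\varepsilon$ of the oscillators lie within $\varepsilon^{1/4}$ of the mean field.

## Linear stability of the incoherent macrostate

In this section $g$ is Lorentzian. The dispersion relation is known, for $c_2=0$ from Ref. [10] and for real coupling from Ref. [5]. We rederive it briefly.

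For $a>0$, the incoherent macrostate is $z=\sqrt a\,e^{i\vartheta}$ with $\vartheta=\theta+(\delta-c_2a)t$. Setting $z=\sqrt a(1+\xi)e^{i\vartheta}$ and linearizing gives

$$\dot\xi=-(1+ic_2)a(\xi+\bar\xi)+KZe^{-i\vartheta}/\sqrt a .$$

For $Z\propto e^{st}$, the part of the response of $z$ that survives the average over $\theta$ is $KZ\,[p+(1-ic_2)a]/[p(p+2a)]$, with $p=s-i(\delta-c_2a)$. The Lorentzian average replaces $\omega$ by $i\sigma$. Self-consistency therefore requires

$$p(p+2a)=K[p+(1-ic_2)a],\qquad p=s+\sigma+i(\beta+c_2a). \tag{9}$$

The roots are $p=K-(1+ic_2)a$ and $p=-(1-ic_2)a$, up to $O(1/\beta)$. Their growth rates tend to

$$\mu-\sigma-2a=2(\kappa-\kappa_{\rm inc})\qquad\text{and}\qquad -a-\sigma. \tag{10}$$

For large $\beta$, incoherence is thus linearly stable below $\kappa_{\rm inc}$ and unstable above it.

For $a<0$, incoherence is replaced by amplitude death, $z=0$ [11]. Linearizing (2) there gives

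$$Z(t)=Z_f(t)+K\int_0^te^{(a-\sigma-i\beta)(t-t')}Z(t')\,dt',\qquad |Z_f|\le e^{at}\sup|z(0)|.$$

The solution is $Z=Z_f+K\int_0^te^{(\mu-\sigma)(t-t')}Z_f(t')\,dt'$. If $\sigma>\mu$, then $Z$, and hence $\sup|z|$, decays exponentially. Duhamel's formula extends this to small solutions of (2), so death is asymptotically stable for every $\beta$.

## Resonant oscillators

We now begin the proof of Theorem 1. Constants $C$, and terms $o(1)$ as $\beta\to\infty$, may depend on $\mu,c_2,J,M,T,\varepsilon$ and the frequency distribution. They do not depend on the solution.

**Bounds.** The total intensity $E=\langle|z|^2\rangle=X+Q$ obeys

$$\tfrac12\dot E=aE+\kappa X-\langle|z|^4\rangle\le\max(a,\mu)E-E^2 . \tag{11}$$

So $E$ is bounded, and each oscillator satisfies $\frac{d}{dt}|z|\le a|z|-|z|^3+C\beta$. It follows that

$$E\le M'^2,\qquad |z|\le M'\beta^{1/3}\quad(t\ge0),\qquad \int_0^T\langle|z|^4\rangle\,dt\le C, \tag{12}$$

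where $M'$ depends only on $M$, $\mu$ and $J$. In particular, the local solution given by Picard iteration in the supremum norm is global.

A Lorentzian has no first moment, so we truncate. Let $\langle\cdot\rangle_*$ be the contribution to the average from $|\omega|\le\beta^2$, and set $A=\langle z\rangle_*$. By (3) and (12),

$$1-\langle1\rangle_*\le C\beta^{-2},\qquad |Z-A|\le C\beta^{-5/3},\qquad \langle|\omega|\rangle_*\le C\log\beta.$$

Averaging (2) and using $a-i\beta+K=\mu$, we find

$$\dot A=\mu A+i\langle\omega z\rangle_*-\langle\mathcal N(z)\rangle_*+O(\beta^{-2/3}). \tag{13}$$

Since $\langle|z|^3\rangle\le C\beta^{1/3}$, this gives $|\dot A|\le Ch$ with $h=\beta^{1/3}\log\beta$. Equation (2) becomes

$$\dot z=(a+i\delta)z-\mathcal N(z)+i\beta A+f,\qquad f=\kappa A+K(Z-A)=O(1). \tag{14}$$

The solution of (5) in Theorem 1 satisfies $x\ge4r_*^2$ on $[0,T]$, for a constant $r_*>0$ independent of $\beta$. Let $\tau\le T$ be the largest time such that $|A|\ge r_*$ on $[0,\tau]$. We work on $[0,\tau]$ and show at the end that $\tau=T$.

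We write $U\simeq V$ if $\int_0^t(U-V)\,dt'=o(1)$ uniformly for $t\le\tau$. In such a relation, the integral of a time derivative means the corresponding increment.

**The locked profile.** The derivative of $\mathcal N$ is $D\mathcal N(z)\xi=(1+ic_2)(2|z|^2\xi+z^2\bar\xi)$. Hence

$$\mathrm{Re}\,[\bar\xi\,D\mathcal N(z)\xi]\ge\gamma|z|^2|\xi|^2,\qquad \gamma=2-\sqrt{1+c_2^2}>0.$$

Integrating along a segment, with $\int_0^1|w+su|^2ds\ge|u|^2/12$, gives the standard monotonicity inequality [12]

$$\mathrm{Re}\,\big(\bar u\,[\mathcal N(w+u)-\mathcal N(w)]\big)\ge\tfrac{\gamma}{12}|u|^4 . \tag{15}$$

Define $\phi(\omega,t)$ and $\rho=|\phi|^2$ by

$$\mathcal N(\phi)-i\delta\phi=i\beta A,\qquad \rho\,[\rho^2+(\delta-c_2\rho)^2]=F^2,\qquad F=\beta|A|. \tag{16}$$

The second equation has a positive root, and each positive root gives a solution of the first. By (15) that solution is unique. Since $\rho^2+(\delta-c_2\rho)^2\ge\delta^2/4$, we have

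$$|\phi|\le C\min(\beta^{1/3},\,\beta/|\delta|). \tag{17}$$

The map $\xi\mapsto D\mathcal N(\phi)\xi-i\delta\xi$ stretches lengths by at least $\gamma\rho$, and also by at least $|\delta|-6\rho$. It therefore stretches them by at least $(\rho+|\delta|)/C$. Moreover, (16) gives $F\le2|\phi|(\rho+|\delta|)$. Differentiating (16) in time, we obtain

$$|\dot\phi|\le \frac{C\beta|\dot A|}{\rho+|\delta|}\le C|\phi|\frac{|\dot A|}{|A|}\le C\beta^{2/3}\log\beta .$$

The deviation $u=z-\phi$ satisfies

$$\dot u=(a+i\delta)u-[\mathcal N(\phi+u)-\mathcal N(\phi)]+a\phi+f-\dot\phi .$$

Using (15), $|u|\le C\beta^{1/3}$ and Young's inequality,

$$\tfrac12\tfrac{d}{dt}|u|^2\le-\tfrac{\gamma}{24}|u|^4+C(\beta^{2/3}\log\beta)^{4/3}.$$

Every oscillator therefore obeys

$$\int_0^\tau|u|^4\,dt\le C\beta^{9/10}. \tag{18}$$

**The sum rule.** Because the root in (16) is unique, $\rho>r$ holds exactly when $r[r^2+(\delta-c_2r)^2]<F^2$. This defines an interval of $\delta$ with length $2(F^2/r-r^2)^{1/2}$, whatever the value of $c_2$. Substituting $y=r^{3/2}$,

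$$\int_{-\infty}^{\infty}\rho^2\,d\delta=\int_0^{F^{2/3}}4r\sqrt{F^2/r-r^2}\,dr=\frac83\int_0^F\sqrt{F^2-y^2}\,dy=\frac{2\pi}{3}F^2 . \tag{19}$$

Let $I$ be the resonant band $|\delta|\le\beta^{3/4}$. We claim that

$$\langle|z|^4\mathbf 1_I\rangle\simeq\tfrac23\sigma X,\qquad \beta^{-1}\langle\omega|z|^4\rangle_*\simeq\tfrac23\sigma X . \tag{20}$$

Both left-hand sides have the form $\langle W|z|^4\rangle$, with a weight $W(\omega)$ satisfying $\langle|W|\rangle\le C\beta^{-1}\log\beta$. First replace $z$ by $\phi$. By (17), the integral of $\rho^2$ over $|\delta|>\beta^{3/4}$ is at most $C\beta^{7/4}$. There are three ranges.

- On $I$ we have $Wg=(\sigma+o(1))/(\pi\beta^2)$. By (19), this range contributes $\frac23\sigma X+o(1)$.
- For $\beta^{3/4}<|\delta|\le\beta/2$ we have $|W|g\le C\beta^{-2}$. This range contributes $O(\beta^{-1/4})$.
- For $|\delta|>\beta/2$ we have $|\phi|\le C$. This range contributes $O(\langle|W|\rangle)=o(1)$.

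The same estimates give $\langle|W||\phi|^4\rangle\le C$. Next, (18) gives $\int_0^\tau\langle|W||u|^4\rangle dt\le C\beta^{-1/10}\log\beta$. Since $\big||z|^4-|\phi|^4\big|\le C(|\phi|^3|u|+|u|^4)$, Hölder's inequality proves (20).

## Partially synchronized states

**Averaging in the bulk.** Most oscillators rotate rapidly around the mean field. We average this rotation out, as is done for Ginzburg-Landau equations with large dispersion [13].

Let $\langle\cdot\rangle_B$ be the contribution of the bulk $B=\{|\omega|\le\beta^{1/3}\}$. The remaining oscillators form a fraction $O(\beta^{-1/3})$. By (12) and Hölder's inequality,

$$\int_0^T\langle(1+|z|)^3\mathbf 1_{B^c}\rangle\,dt\le C\beta^{-1/12}. \tag{21}$$

For quantities that grow at most cubically in $z$, the three averages $\langle\cdot\rangle$, $\langle\cdot\rangle_*$ and $\langle\cdot\rangle_B$ thus agree up to $o(1)$ in $L^1(0,T)$.

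Set $v=z-A$, so that $\langle|v|^2\rangle=Q+o(1)$. For part (b) of Theorem 1 we also need $\chi=e^{i(\theta+\delta t)}$. In the bulk, (14) gives

$$|\dot v+i\beta v|\le Ch(1+|z|)^2,\qquad |\dot\chi+i\beta\chi|\le h.$$

Consider a monomial $m=b(t)\,v^j\bar v^{\,l}\bar\chi^{\,r}$ with $j+l\le3$, $r\in\{0,1\}$, $|b|\le C$ and $|\dot b|\le Ch$. Suppose its order $n=j-l-r$ is not zero. In the bulk,

$$|\dot m+in\beta m|\le Ch(1+|z|)^4,$$

and $\langle|m|\rangle\le C\beta^{1/3}$. Integrating in time and using (12) gives $\int_0^t\langle m\rangle_B\,dt'=O(h/\beta)$. Together with (21),

$$\langle m\rangle\simeq\langle m\rangle_*\simeq\langle m\rangle_B\simeq0\qquad(n\ne0). \tag{22}$$

We apply this to the expansion

$$|z|^2z=\big(|A|^2A+2A|v|^2\big)+\big(2|A|^2v+|v|^2v\big)+A^2\bar v+\bar Av^2, \tag{23}$$

whose four groups have orders $0$, $1$, $-1$ and $2$.

**The coherent intensity.** From (22) and (23), $\mathrm{Re}\,\bar A\langle\mathcal N(z)\rangle_*\simeq X^2+2XQ$. To handle the term $\langle\omega z\rangle_*$ in (13), we use the energy balance of a single oscillator. By (14),

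$$\mathrm{Re}(i\bar Az)=\beta^{-1}\Big[a|z|^2+\mathrm{Re}(\bar zf)-\tfrac12\tfrac{d}{dt}|z|^2-|z|^4\Big].$$

Multiply by $\omega$, apply $\langle\cdot\rangle_*$ and integrate in time. The first three terms contribute $O(\beta^{-1/3}\log\beta)$, and the last is given by (20). Hence $\mathrm{Re}\,i\bar A\langle\omega z\rangle_*\simeq-\frac23\sigma X$, and (13) yields

$$\tfrac12\dot X\simeq X(\lambda-X-2Q). \tag{24}$$

**The incoherent intensity.** Split the dissipation in (11) as

$$\langle|z|^4\rangle=\langle|z|^4\rangle_B+\langle|z|^4\mathbf 1_I\rangle+P,$$

where $P\ge0$ comes from the remaining frequencies. Expanding $|A+v|^4$ and using (22),

$$\langle|z|^4\rangle_B\simeq X^2+4XQ+\langle|v|^4\rangle_B .$$

Insert this and (20) in (11), and subtract (24). The resonant loss cancels, leaving

$$\tfrac12\dot Q\simeq(a-2X)Q-\langle|v|^4\rangle_B-P. \tag{25}$$

By Cauchy-Schwarz and (21), $\langle|v|^4\rangle_B\ge\langle|v|^2\rangle_B^2\simeq Q^2$. So, for some $P_1\ge0$,

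$$\tfrac12\dot Q\simeq Q(a-Q-2X)-P_1 . \tag{26}$$

**Proof of Theorem 1(a).** We use the comparison argument for competitive systems [14]. Write (5) as $\dot x=f_1(x,q)$, $\dot q=f_2(x,q)$. Define $\tilde X$ and $\tilde Q$ by integrating the right-hand sides of (24) and (26) from $X(0)$ and $Q(0)$. They differ from $X$ and $Q$ by $o(1)$, so

$$\dot{\tilde X}=f_1(\tilde X,\tilde Q)+o(1),\qquad \dot{\tilde Q}\le f_2(\tilde X,\tilde Q)+o(1).$$

Note the identities

$$f_1(x,q)-f_1(x,\tilde Q)=4x(\tilde Q-q),\qquad f_2(\tilde X,q)-f_2(x,q)=4q(x-\tilde X).$$

Since $x,q\ge0$, the sum of positive parts $d=\max(x-\tilde X,0)+\max(\tilde Q-q,0)$ satisfies $\dot d\le Cd+o(1)$ almost everywhere, with $d(0)=0$. Gronwall's inequality gives $d=o(1)$.

Likewise, $XQ\ge0$ gives $\dot{\tilde X}\le f_1(\tilde X,0)+o(1)$, so $\tilde X\le x_++o(1)$. This proves (6) on $[0,\tau]$. Finally, $|A(\tau)|^2\ge4r_*^2-o(1)>r_*^2$, which forces $\tau=T$. ∎

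**Proof of Theorem 1(b).** Since $\langle\chi\rangle=0$, the functions $1$ and $\chi$ are orthonormal. Put

$$Y=\langle\bar\chi z\rangle=\langle\bar\chi v\rangle,\qquad w=Y\chi,\qquad \Delta=Q-|Y|^2 .$$

Then $\Delta\ge0$ is the squared distance from $z$ to the span of $1$ and $\chi$, and $\Delta(0)\le\eta^2$.

The mean field drops out of the equation for $Y$:

$$\dot Y=aY-\langle\bar\chi\,\mathcal N(z)\rangle .$$

In particular $|\dot Y|\le Ch$, so $\bar Y$ may enter the coefficient $b$ in (22). Only the second group in (23) survives averaging against $\bar\chi$, and

$$\tfrac12\tfrac{d}{dt}|Y|^2\simeq(a-2X)|Y|^2-\mathrm{Re}\,\langle\bar w\,\mathcal N(v)\rangle_B .$$

We also have $\langle(\bar v-\bar w)\mathcal N(w)\rangle=0$, because $\mathcal N(w)$ is a multiple of $\chi$. Subtracting the last display from (25) and using (21),

$$\tfrac12\dot\Delta\simeq(a-2X)\Delta-\mathrm{Re}\,\big\langle(\bar v-\bar w)[\mathcal N(v)-\mathcal N(w)]\big\rangle_B-P .$$

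By (15) and Gronwall's inequality,

$$\sup_{t\le T}\Delta+\int_0^T\big(\langle|v-w|^4\rangle_B+P\big)\,dt\le C\eta^2+o(1).$$

Since $|w|^4=(Q-\Delta)^2$, Hölder's inequality now gives

$$\int_0^T\big|\langle|v|^4\rangle_B-Q^2\big|\,dt\le C\eta^{1/2}+o(1).$$

Thus (24) and (25) are the integrated form of (5), with errors at most $C\eta^{1/2}+o(1)$. One more application of Gronwall's inequality gives (b), for $\eta$ small and $\beta$ large. ∎

## Stability of the synchronized macrostate

System (5) has the form of Lamb's equations for two competing laser modes [15]. The function

$$\Phi=\lambda x+aq-\tfrac12(x^2+q^2)-2xq$$

satisfies $\dot\Phi=2x\Phi_x^2+2q\Phi_q^2$, which in the quadrant $x,q\ge0$ is positive except at equilibria. Orbits are bounded, so each converges to one of the points

$$(0,0),\qquad(\lambda,0),\qquad(0,a),\qquad\Big(\frac{2a-\lambda}{3},\frac{2\lambda-a}{3}\Big)$$

that lie in the quadrant. The last is a saddle, present for $\lambda/2<a<2\lambda$. The condition $a<2\lambda$ is $\kappa>\kappa_{\rm sync}$, and $2a<\lambda$ is $\kappa>\kappa_{\rm gap}$.

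**Proof of Theorem 2(a).** Here $a<2\lambda$. Consider the boxes

$$\mathcal U_r=\{|x-\lambda|\le r,\ 0\le q\le r/3\}.$$

For small $r$, uniformly in $\kappa\in J$, the signs of $f_1$ and $f_2$ on the edges show that $\mathcal U_r$ is forward invariant under (5). It contains no equilibrium other than $(\lambda,0)$, so it lies in the basin of that point. Fix such an $r\le\varepsilon/2$.

Let $\mathcal K'$ consist of $\mathcal K$, $\mathcal U_r$ and their projections on the axis $q=0$. By compactness there is a $T$ such that every orbit of (5) from $\mathcal K'$ lies in $\mathcal U_{r/2}$ at time $T$, for all $\kappa\in J$.

By (12), the state at any time obeys (4) with the same constant $M'$. We may therefore apply Theorem 1(a) from any starting time, with one value of $\beta_0$. Choose its tolerance smaller than $r/6$ and than $\min_{\mathcal K'}\sqrt x$. Then (6) has two consequences:

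- A solution with $(X,Q)\in\mathcal K\cup\mathcal U_r$ has $(X,Q)\in\mathcal U_r$ a time $T$ later.
- If it started in $\mathcal U_r$, it stays in $\mathcal U_{2r}$ meanwhile.

Induction over the intervals $[nT,(n+1)T]$ gives (8). ∎

**Proof of Theorem 2(b).** Now $2a<\lambda$, which implies $a<2\lambda$, and the saddle is absent. At each equilibrium with $x=0$, the growth rate $\lambda-2q$ is positive. No orbit with $x>0$ can converge to such a point, so all these orbits converge to $(\lambda,0)$. Apply part (a) from time $t_0$, with the constant $M'$ and $\mathcal K=\{x\ge\varepsilon^2,\ q\ge0,\ x+q\le M'^2\}$. ∎

**Proof of Theorem 2(c).** Now $a>2\lambda>0$, and the saddle is again absent. The growth rate $a-2x$ is positive at $(0,0)$ and at $(\lambda,0)$. Every orbit with $q>0$ therefore converges to the attractor $(0,a)$. Choose $T$ so that the orbits starting near $(|Z_0|^2,|Y_0|^2)$ have $x(T)\le\varepsilon^2/2$ for all $\kappa\in J$. Then apply Theorem 1(b) with a tolerance below $\varepsilon^2/2$ and $|Z_0|/2$. ∎

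The condition $\sigma<3\mu/2$ is also sharp. If $\lambda\le0$, then $x_+$ decreases and $x_+(t)\le1/(2t)$. Take $T=\varepsilon^{-2}$ and tolerance $\varepsilon^2/4$ in (6), with $\varepsilon<1$. If $X(t)>\varepsilon^2$ at some $t\ge T$, then necessarily $X(t-T)<\varepsilon^2$. Restarting (6) at a time in between where $X=\varepsilon^2$ gives $X(t)\le\frac54\varepsilon^2$. So for large $\beta$ every solution obeying (4) eventually has a small order parameter.

## Discussion

For Lorentzian frequencies with $0<\sigma<\mu$, Theorem 2 and Eq. (10) give the following phase diagram as $\beta\to\infty$, within the range $\kappa<\mu$.

| $\kappa=k\cos\alpha$ | Incoherence | Synchrony, $R^2=\mu-\frac23\sigma$ |
|---|---|---|
| $\kappa<\kappa_{\rm sync}$ | linearly stable | destroyed by any ring perturbation |
| $\kappa_{\rm sync}<\kappa<\kappa_{\rm gap}$ | linearly stable | persistent |
| $\kappa_{\rm gap}<\kappa<\kappa_{\rm inc}$ | linearly stable | persistent, reached from any fixed $R>0$ |
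| $\kappa>\kappa_{\rm inc}$ | unstable | persistent, reached from any fixed $R>0$ |

The two middle rows establish the coexistence proposed in Ref. [10]. Theorem 2(b) goes further. In a neighborhood of $\kappa_{\rm inc}$, no state of any kind (stationary, modulated or chaotic) can keep $R^2$ between $\varepsilon^2$ and $\lambda-\varepsilon$. No continuous branch can join incoherence to synchrony there.

For the parameters of Ref. [10], $\mu=1$ and $\sigma=1/\pi$, we find

$$R\to0.888,\qquad \kappa_{\rm sync}\approx-0.576,\qquad \kappa_{\rm gap}\approx0.606,\qquad \kappa_{\rm inc}\approx0.659 .$$

Since $\kappa_{\rm sync}<0$, we may take $J=[0,\mu]$. Synchrony then persists for all $k$ between a fixed $k_0$ and $\mu/\cos\alpha$ when $\alpha$ is near $\pi/2$. The lower end of the loop stays bounded in $k$, while the upper end diverges like $1/\cos\alpha$.

Cross et al. [4] simulated $\kappa=0$, $c_2=1.5$ and $\beta=4$, with a truncated Lorentzian of nearly the same width, and reported $R\simeq0.9$. This is consistent with our value, although $\beta=4$ is not asymptotically large.

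The factor $2/3$ has a simple origin. A band of linear oscillators with damping $\Gamma$ absorbs $\int\Gamma F^2(\Gamma^2+\delta^2)^{-1}d\delta=\pi F^2$. With $g(\beta)\approx\sigma/(\pi\beta^2)$, this is the damping $\sigma$ that appears in (10). The same linear effect is familiar in cavity electrodynamics, where strong coupling removes inhomogeneous damping only for tails lighter than Lorentzian [16]. Equation (19) shows that saturation reduces the absorption by exactly one third.

This reduction has two consequences. First, for $\kappa_{\rm gap}<\kappa<\kappa_{\rm inc}$, infinitesimal perturbations of incoherence decay while any fixed coherent seed grows. Second, for $\mu<\sigma<3\mu/2$ and $\kappa>\mu$, amplitude death is asymptotically stable and yet Theorem 2(a) applies. Synchrony then survives at disorder up to one and a half times the linear death threshold.

For a finite population, Theorems 1(a), 2(a) and 2(b) hold with $\sigma=0$. The constants depend on the frequencies only through $\max_j|\omega_j|$, and not on the number of oscillators. For Lorentzian frequencies, the limits $N\to\infty$ and $\beta\to\infty$ therefore do not commute: a finite sample eventually has no resonant oscillator, and $R^2$ tends to $\mu$.

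The results have limits. They are asymptotic and $\beta_0$ is not explicit, so they do not locate the angle $\alpha\approx0.75$ at which hysteresis first appears. Stability in Theorem 2 concerns $R$ and $Q$, and does not assert convergence to a stationary microstate. For incoherence with $a>0$ we use linear stability only. We do not exclude states with $R=o(1)$, nor coherent states with large $Q$ below $\kappa_{\rm gap}$. For $|c_2|>\sqrt3$ the resonant response (16) becomes multivalued, and the argument fails.

## Conclusion

Under strong reactive coupling, heterogeneous Stuart-Landau oscillators are governed by a competition between coherent and incoherent intensity, with a resonant loss $2\sigma/3$. This reduction is exact for rings and gives a one-sided bound for all other microstates. The bound suffices to prove that synchrony persists for all time and that the transition is discontinuous. For Lorentzian frequencies with $\sigma<\mu$, the limiting hysteresis window is

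$$\tfrac43\sigma-\mu<k\cos\alpha<\tfrac12(\mu+\sigma).$$
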